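\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{Diversity Preferences and Substitutes:\\ Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
\citet{celebi2023} states an impossibility theorem and a representation theorem for substitutable choice with diversity preferences. The first says that an institution which values diversity, but looks only at the marginal distributions of identities, must violate the substitutes condition. I prove it at full strength in two paragraphs, with no lemmas and no cases. The second says that substitutes, within-group responsiveness and acyclicity characterize separable utility functions that are concave in group representation. It is false as stated, already with two positions, three groups and three scores. I give a short proof of everything it asserts except the concavity of the representation, and identify the strengthening of acyclicity that is necessary and sufficient for concavity.
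\end{abstract}

\section{Introduction}

A school or an employer with a fixed number of positions often cares both about the merit of its applicants and about the makeup of the group it admits. Stable matching mechanisms ask that its decisions satisfy the substitutes condition: an accepted applicant should remain accepted when competitors withdraw \citep{kelso1982,roth1984}.

\citet{celebi2023} asks which preferences for diversity are compatible with this requirement. His general rationalizability results are deduced from \citet{richter1966} and \citet{nishimura2017}. The two central results that need substantial arguments of their own are an impossibility theorem (his Proposition~4) and a representation theorem (his Proposition~5). This paper treats both. Result numbers without a decimal point refer to his paper.

\paragraph{Intersectionality and Substitutes.}
The impossibility theorem concerns an institution that counts, say, women and minority members, but not minority women. The original proof maximizes two group counts lexicographically, establishes a completion lemma, and then makes separate constructions according to which count is larger. I minimize the \emph{sum} of the two counts. A single application of substitutes then lowers that sum, whichever replacement the institution picks, and this is the whole proof of Proposition~\ref{prop:inter}. It covers any number of scores, and a few more lines give the gross substitutes version (his Proposition~9).

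\paragraph{Separability in Match Quality and Diversity.}
The representation theorem cannot be proved as stated. Example~\ref{ex:counter} satisfies all of its hypotheses, yet three of its choices force a diversity term to be strictly convex. Proposition~\ref{prop:rep} gives the correct statement. The original axioms yield a separable utility that is increasing in scores. Concavity holds exactly when acyclicity survives the addition of one natural inference: an applicant who wins a comparison would also win it if her group were less represented. The proof consists of a separation argument, a running minimum and two exchange arguments, all given in full. With only two identities the original statement is true (Proposition~\ref{prop:two}).

\paragraph{Related Literature.}
The closest work is \citet{celebi2023}. The model and axioms are his. So is the idea of exchanging coordinates between two members of an optimal set and then removing an applicant. Lemma~\ref{lem:local} is a streamlined form of the last step in his sufficiency argument. What I add is the choice of extremal set that eliminates the case analysis, the counterexample, and the repair. The abstract of a later version \citep{celebi2024} retains the impossibility theorem. I have not been able to consult the body of that version, so all comparisons here are with the 2023 text.

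The passage from acyclicity to additive utility is due to \citet{tversky1964} and \citet{scott1964}; see also \citet{fishburn1970}. Lemma~\ref{lem:exchange} is the standard exchange argument for laminar concave functions \citep{murota2003}, a form of which also appears in \citet{celebi2023}. \citet{yokote2023} and \citet{bando2025} relate substitutable choice to discrete concavity and matroids more generally. \citet{echenique2026} characterize the distributional preferences whose greedy choice rules are path independent, and their opening example has the same four types that drive Proposition~\ref{prop:inter}. None of these results is used without proof below.

\section{Model}

I use the model of \citet{celebi2023}. Identities form a product $\Theta=\Theta_1\times\dots\times\Theta_N$, where each $\Theta_l$ is a finite set of at least two \emph{groups}. Scores lie in a finite set $\mathcal S\subset\mathbb R$. Individual $i$ has identity $\theta(i)=(\theta_1(i),\dots,\theta_N(i))$, score $s(i)$ and \emph{type} $t(i)=(\theta(i),s(i))$. There are $q$ positions. As in the original proofs, the finite population $\mathcal I$ contains at least $q$ individuals of every type.

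The \emph{profile} of a set $I$ is the multiset of its members' types, and $N_\theta(I)$ is the number of its members with identity $\theta$. I write $I+i$ and $I-i$ for adding and removing one individual.

A \emph{choice rule} assigns to each menu $X\subseteq\mathcal I$ a nonempty family $C(X)$ of subsets of $X$ of size $\min\{q,|X|\}$. It is anonymous: whether a subset $A$ of $X$ belongs to $C(X)$ depends only on the profiles of $A$ and $X$. A \emph{preference} $\succeq$ is a complete preorder on profiles of size at most $q$. It induces the rule $C_\succeq$ that selects the best subsets of size $\min\{q,|X|\}$. A utility function $U$ induces $C_U$ in the same way, and $U$ \emph{rationalizes} $C$ if $C=C_U$.

\begin{defn}
$C$ satisfies \textbf{substitutes} if, whenever $J\subseteq A\in C(X)$ and $J\subseteq X'\subseteq X$, some member of $C(X')$ contains $J$.
\end{defn}

\section{Analysis}

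\subsection{Intersectionality and Substitutes}

The \emph{marginals} of a set record, for every dimension $l$ and every group in $\Theta_l$, how many of its members belong to that group. Call the members of $C_\succeq(\mathcal I)$ \emph{optimal}.

\begin{defn}
A preference \textbf{does not consider intersectionality} if it is indifferent between any two sets with the same scores and the same marginals. It \textbf{values diversity} if every optimal set has a member of every group in every dimension.
\end{defn}

\begin{prop}\label{prop:inter}
Let $N\ge2$. If $\succeq$ values diversity and does not consider intersectionality, then $C_\succeq$ violates substitutes.
\end{prop}

The case $|\mathcal S|=1$ is Proposition~4 of \citet{celebi2023}. The idea is that such an institution is indifferent between a pair with identities $(1,1),(2,2)$ and a pair with identities $(1,2),(2,1)$. Substitutes forces it to accept one half of this trade, and half of the trade moves the marginals in a known direction.

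\subsection{Separable Utility Representation}

Call $U$ \emph{separable} if
\begin{equation}\label{eq:U}
U(I)=\sum_{i\in I}u(s(i))+\sum_{\theta\in\Theta}h_\theta(N_\theta(I)).
\end{equation}
Put $g(\theta,n)=h_\theta(n)-h_\theta(n-1)$ for $1\le n\le q$. Then $h_\theta$ is concave exactly when $g(\theta,n)$ is nonincreasing in $n$.

Call $C$ \emph{decisive} if, for each $X$, all members of $C(X)$ have the same profile. This is a standing assumption of the original representation theorem.

\begin{defn}
$C$ is \textbf{within-group responsive} if $A-j+i\in C(X)$ whenever $j\in A\in C(X)$, $i\in X\setminus A$, $\theta(i)=\theta(j)$ and $s(i)>s(j)$.
\end{defn}

For a set $K$ of size $q-1$ and $j\notin K$, let
\[
x_K(j)=\bigl(s(j),\,\theta(j),\,N_{\theta(j)}(K+j)\bigr).
\]
The revealed relation $>_C$ consists of the comparisons $x_K(j)>_C x_K(k)$ for which $K+j$ is chosen from $K+j+k$ and $K+k$ is not. A \emph{cycle} of a relation $>$ on such triples is a nonempty finite list of comparisons $(s_r,\theta_r,n_r)>(s'_r,\theta'_r,n'_r)$, with repetition allowed, in which the scores $s'_r$ are a rearrangement of the $s_r$ and the pairs $(\theta'_r,n'_r)$ are a rearrangement of the $(\theta_r,n_r)$.

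\begin{defn}
$C$ is \textbf{acyclic} if $>_C$ has no cycle. Write $(s,\theta,m)\gg_C y$ if $(s,\theta,n)>_C y$ for some $n\ge m\ge1$. $C$ is \textbf{strongly acyclic} if $\gg_C$ has no cycle.
\end{defn}

Strong acyclicity is the only notion here that is not taken from \citet{celebi2023}. It implies acyclicity, because $\gg_C$ contains $>_C$.

\begin{prop}\label{prop:rep}
Let $C$ be decisive and within-group responsive, and let it satisfy substitutes.
\begin{enumerate}
\item[(i)] If $C$ is acyclic, it is rationalized by a separable $U$ with $u$ strictly increasing.
\item[(ii)] If $C$ is strongly acyclic, then in addition every $h_\theta$ can be taken concave.
\end{enumerate}
Conversely:
\begin{enumerate}
\item[(iii)] For any increasing $u$ and concave $h_\theta$, the rule $C_U$, decisive or not, satisfies substitutes, within-group responsiveness and strong acyclicity.
\end{enumerate}
\end{prop}

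Proposition~5 of \citet{celebi2023} asserts (ii) and (iii) with acyclicity in place of strong acyclicity. Its converse half therefore follows from (iii). Its other half fails, as the next example shows.

\begin{example}\label{ex:counter}
Let $N=1$, $\Theta=\{a,b,c\}$, $\mathcal S=\{0,10,30\}$ and $q=2$. Define $U$ by \eqref{eq:U} with $u(s)=s$, $h_\theta(0)=0$, and the following values of $u(s)+g(\theta,n)$. The first row gives $g$ itself.
\begin{center}
\begin{tabular}{lrrrrrr}
\toprule
$(\theta,n)$ & $(a,1)$ & $(a,2)$ & $(b,1)$ & $(b,2)$ & $(c,1)$ & $(c,2)$\\
\midrule
$s=0$  & 10 & 13 & 4  & 1  & 32 & $-30$\\
$s=10$ & 20 & 23 & 14 & 11 & 42 & $-20$\\
$s=30$ & 40 & 43 & 34 & 31 & 62 & 0\\
\bottomrule
\end{tabular}
\end{center}
Let $C=C_U$. Writing scores as subscripts, three of its choices are
\begin{center}
\begin{tabular}{ccc}
\toprule
menu & chosen pair & revealed comparison\\
\midrule
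$a_{30},a_{30},c_{10}$ & $a_{30},a_{30}$ & $(30,a,2)>_C(10,c,1)$\\
$b_{30},b_{30},c_{0}$  & $b_{30},c_{0}$  & $(0,c,1)>_C(30,b,2)$\\
$b_{10},b_{10},a_{0}$  & $b_{10},b_{10}$ & $(10,b,2)>_C(0,a,1)$\\
\bottomrule
\end{tabular}
\end{center}
Any separable utility that rationalizes $C$, with components $\tilde u$ and $\tilde g$, must therefore satisfy
\begin{align*}
\tilde u(30)+\tilde g(a,2)&>\tilde u(10)+\tilde g(c,1),\\
\tilde u(0)+\tilde g(c,1)&>\tilde u(30)+\tilde g(b,2),\\
\tilde u(10)+\tilde g(b,2)&>\tilde u(0)+\tilde g(a,1).
\end{align*}
Adding these inequalities gives $\tilde g(a,2)>\tilde g(a,1)$, which rules out concavity.
\end{example}

\begin{prop}\label{prop:counter}
The rule in Example~\ref{ex:counter} is decisive, within-group responsive and acyclic, and it satisfies substitutes. No separable utility with all $h_\theta$ concave rationalizes it.
\end{prop}

The gap in the original argument is its Lemma~6, which obtains concavity from comparisons of the form $(s,\theta,n)>_C(s,\theta,n+1)$. The relation $>_C$ contains no such comparison: if $j$ and $k$ share an identity, then $x_K(j)$ and $x_K(k)$ have the same third entry.

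\section{Conclusion}

The conflict between marginal measures of diversity and substitutes comes down to one exchange at a well-chosen optimal set. The separable representation also has a short proof, but substitutes does not supply its concavity, and acyclicity has to be strengthened. The counterexample has the fewest identities possible, by Proposition~\ref{prop:two}. I have not settled whether one exists with fewer than three scores.

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:inter}}\label{app:inter}

Name two of the groups in each dimension $1$ and $2$. Let the \emph{weight} of an individual be the number of dimensions $l\in\{1,2\}$ in which she belongs to group $1$. Take an optimal set $I$ of least total weight. Permuting the second coordinates of the identities in $I$ changes neither scores nor marginals, so it preserves optimality and total weight. Since $I$ has members of groups $1$ and $2$ in both dimensions, we may therefore assume that it contains an individual $i$ with $(\theta_1,\theta_2)=(1,1)$ and an individual $j$ with $(\theta_1,\theta_2)=(2,2)$. Take $k,k'\notin I$ whose types are those of $i$ and $j$ with the second coordinates exchanged.\footnote{There are $q$ individuals of every type. So the permuted profile is realized, and $k,k'$ exist because $I$, which contains $i$, has at most $q-1$ members of either of their types.} Then $I-i-j+k+k'$ is optimal too.

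The set $I$ is chosen from $X=I+k+k'$. The menu $X-i$ still contains the optimal set $I-i-j+k+k'$, so every set chosen from it is optimal. Under substitutes, one of these sets contains $I-i$, and hence equals $I-i+k$ or $I-i+k'$. But $i$ has weight $2$, while $k$ and $k'$ have weight $1$. This contradicts the choice of $I$. \qed

\subsection{Proof of Proposition \ref{prop:rep}}

The first lemma reduces rationalization to menus of size $q+1$.

\begin{lem}\label{lem:local}
Let $C$ satisfy substitutes, and let $U$ be a function of profiles such that
\begin{equation}\label{eq:local}
U(K+j)>U(K+k)\quad\text{whenever } K+j\in C(K+j+k)\text{ and } t(j)\ne t(k),
\end{equation}
where $|K|=q-1$ and $j,k\notin K$. Then $C=C_U$, and $C$ is decisive.
\end{lem}

\begin{proof}
Menus of size at most $q$ are trivial. Let $|X|>q$, $A\in C(X)$ and $B\in C_U(X)$. Without changing the profile of $B$, make its overlap with $A$ as large as possible. Suppose that $j\in A\setminus B$. Every member of $B$ of type $t(j)$ lies in $A$, since otherwise we could exchange her for $j$. By substitutes, some set chosen from $B+j$ contains all members of $B+j$ of type $t(j)$. That set is $B+j-k$ with $t(k)\ne t(j)$. Now \eqref{eq:local} gives $U(B+j-k)>U(B)$, which is impossible. So $A=B$.

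Thus every member of $C(X)$ has the same profile as every member of $C_U(X)$. By anonymity the two families coincide.
\end{proof}

\begin{lem}\label{lem:exchange}
Let $V(I)=\sum_{i\in I}w(t(i))+\sum_\theta h_\theta(N_\theta(I))$, where $w$ is any function of types and each $h_\theta$ is concave. Then $C_V$ satisfies substitutes.
\end{lem}

\begin{proof}
Let $A\in C_V(X)$ and $X'\subseteq X$, where we may assume $|X'|>q$. Take $B\in C_V(X')$ with the largest overlap with $A$, and suppose that $i\in(A\cap X')\setminus B$. If possible, pick $j\in B\setminus A$ with $\theta(j)=\theta(i)$. Otherwise $N_{\theta(i)}(B)<N_{\theta(i)}(A)$, and since $|A|=|B|$ we can pick $j\in B\setminus A$ with $N_{\theta(j)}(B)>N_{\theta(j)}(A)$. In either case
\[
V(B+i-j)-V(B)\ \ge\ V(A)-V(A-i+j)\ \ge\ 0.
\]
The first inequality is an equality in the first case and follows from concavity in the second. So $B+i-j$ belongs to $C_V(X')$ and has a larger overlap with $A$, a contradiction. Hence $A\cap X'\subseteq B$.
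\end{proof}

For a separable $U$, write $v(s,\theta,n)=u(s)+g(\theta,n)$. Then
\begin{equation}\label{eq:diff}
U(K+j)-U(K+k)=v(x_K(j))-v(x_K(k)).
\end{equation}

\paragraph{Part (i).}
To each comparison $(s,\theta,n)>_C(s',\theta',n')$ attach the integer vector
\[
e_s+e_{(\theta,n)}-e_{s'}-e_{(\theta',n')}\ \in\ \mathbb R^{\mathcal S}\times\mathbb R^{\Theta\times\{1,\dots,q\}},
\]
where $e$ denotes a unit vector. If $0$ were a convex combination of these vectors, it would be one with rational coefficients, and clearing denominators would give a cycle. So the point $(u,g)$ of their convex hull nearest to $0$ is nonzero, and it has a positive inner product with each of them. In other words,
\begin{equation}\label{eq:v}
x>_C y\quad\Longrightarrow\quad v(x)>v(y).
\end{equation}
Define $U$ by \eqref{eq:U} with $h_\theta(n)=\sum_{m=1}^n g(\theta,m)$. If $K+j\in C(K+j+k)$ and $t(j)\ne t(k)$, then $x_K(j)>_Cx_K(k)$ because $C$ is decisive. So \eqref{eq:diff} and \eqref{eq:v} give \eqref{eq:local}, and $U$ rationalizes $C$ by Lemma~\ref{lem:local}.

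For $s>s'$, consider a menu with $q$ individuals of type $(\theta,s)$ and one of type $(\theta,s')$. No chosen set contains the latter, or within-group responsiveness would give chosen sets with two different profiles. Hence $(s,\theta,q)>_C(s',\theta,q)$, and $u(s)>u(s')$ by \eqref{eq:v}.

\paragraph{Part (ii).}
Apply the same separation argument to $\gg_C$. It gives $(u,g)$ such that $(s,\theta,n)>_C(s',\theta',n')$ implies
\[
u(s)+g(\theta,m)>u(s')+g(\theta',n')\qquad\text{for all } m\le n.
\]
So \eqref{eq:v} still holds when $g(\theta,n)$ is replaced by $\min_{m\le n}g(\theta,m)$, which is nonincreasing in $n$. Finish as in part (i).

\paragraph{Part (iii).}
Substitutes is Lemma~\ref{lem:exchange}. Within-group responsiveness holds because $u$ is increasing. By \eqref{eq:diff}, the rule $C=C_U$ satisfies \eqref{eq:v}. Since $v$ is nonincreasing in $n$, also $x\gg_Cy$ implies $v(x)>v(y)$. The two sides of a cycle have the same total value of $v$, so there is no cycle. \qed

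\subsection{Proof of Proposition \ref{prop:counter}}

The last claim was proved in Example~\ref{ex:counter}. The rule $C_U$ is within-group responsive because $u$ is increasing. It is acyclic because it satisfies \eqref{eq:v}, by \eqref{eq:diff}. It remains to check substitutes and decisiveness.

Define $V$ as $U$, except that each individual with identity $a$ contributes $10$, $20$ or $43$ according as her score is $0$, $10$ or $30$, whoever else is chosen. Since $h_b$ and $h_c$ are concave, $C_V$ satisfies substitutes by Lemma~\ref{lem:exchange}. I show that $C_V$ and $U$ satisfy \eqref{eq:local}. Lemma~\ref{lem:local} then gives $C_V=C_U$ and decisiveness.

Let $K+j\in C_V(K+j+k)$ with $t(j)\ne t(k)$. If $\theta(j)=\theta(k)$, both $U$ and $V$ strictly favor the higher score, so \eqref{eq:local} holds. Otherwise, each of $U$ and $V$ compares its own table entries at $x_K(j)$ and $x_K(k)$. Neither table has a tie between different identities, and passing from $U$ to $V$ changes just three entries:
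\[
(0,a,2):\ 13\to10,\qquad (10,a,2):\ 23\to20,\qquad (30,a,1):\ 40\to43.
\]
Only two comparisons between different identities are reversed.
\begin{itemize}
\item $(0,a,2)$ against $(10,b,2)$, whose entry is $11$. This needs two $a$'s and two $b$'s, but the menu has three members.
\item $(30,a,1)$ against $(10,c,1)$, whose entry is $42$. Here the member of $K$ has identity $b$ and contributes at most $34$. So $V$ rejects her, contrary to $K+j\in C_V(K+j+k)$.
\end{itemize}
Neither case can occur, which proves \eqref{eq:local}. \qed

\section{Extensions}

\subsection{Heterogeneous Qualities and Gross Substitutes}

A rule satisfies \emph{gross substitutes} if, whenever $J\subseteq A\in C(X)$ and $X'$ arises from $X$ by weakly lowering scores outside $J$, some member of $C(X')$ contains $J$. A preference is \emph{within-group responsive} if raising one member's score always makes a set strictly better. The following is Proposition~9 of \citet{celebi2023}.

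\begin{prop}
Let $N\ge2$ and $|\mathcal S|\ge2$. If $\succeq$ is within-group responsive, values diversity and does not consider intersectionality, then $C_\succeq$ violates gross substitutes.
\end{prop}

\begin{proof}
Every member of an optimal set has the highest score, since otherwise she could be replaced by a top scorer with her identity. In Appendix~\ref{app:inter}, lower the score of $i$ instead of removing her from $X$. The new menu still contains an optimal set, so every set chosen from it is optimal and omits the demoted individual. Under gross substitutes one of these sets contains $I-i$. It is again $I-i+k$ or $I-i+k'$, with the same contradiction.
\end{proof}

\subsection{Two Identities}

\begin{prop}\label{prop:two}
If $\Theta=\{a,b\}$, then Proposition~\ref{prop:rep}(ii) holds with acyclicity in place of strong acyclicity.
\end{prop}

\begin{proof}
Take $U$ from Proposition~\ref{prop:rep}(i). On sets of size $q$ we have $N_b=q-N_a$, so we may absorb $h_b$ into $h_a$ and assume $h_b=0$. Fix scores $s,s'$. For $1\le n\le q$, let $X_n$ consist of $n$ individuals of type $(a,s)$ and $q+1-n$ of type $(b,s')$. Since $C$ is decisive, all the $a$'s are chosen from $X_n$ if and only if $u(s)+g(a,n)>u(s')$.

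Suppose that this holds for some $n\ge2$, and form $Y$ by adding one individual of type $(b,s')$ to $X_n$. If at least $q+1-n$ of the $b$'s were chosen from $Y$, then by anonymity and substitutes all the $b$'s would be chosen from $X_n$, which is false. So all the $a$'s are chosen from $Y$, and by substitutes all the $a$'s are chosen from $X_{n-1}$. By induction,
\[
u(s)+g(a,n)>u(s')\quad\Longrightarrow\quad u(s)+\min_{m\le n}g(a,m)>u(s').
\]

Replace $g(a,n)$ by this minimum, which makes $h_a$ concave. The inequalities \eqref{eq:local}, which held for $U$, continue to hold. Those in which an $a$ beats a $b$ survive by the display, those in which a $b$ beats an $a$ survive because $g(a,n)$ has not increased, and those within one identity are unchanged. Lemma~\ref{lem:local} completes the proof.
\end{proof}

\end{document}
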